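\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}

\title[Unimodular classification of tori]{Global unimodular classification of non-critical totally real tori in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify all non-critical totally real analytic tori in $\C^n$, $n\ge2$, under holomorphic unimodular transformations. No closeness to the standard torus is assumed. The invariants are a volume, a function on the circle, a positive integer, and the class of a fibering of the torus over the circle, and we determine their range. The last invariant is absent exactly when $n\le4$. Gong's normal form holds on the whole non-critical component of the standard torus, but for $n\ge5$ it fails for non-critical tori arbitrarily $C^{1,\alpha}$-close to that torus. We also prove that every exact non-critical analytic complex $n$-form on the torus is induced by an embedding.
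\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the equivalence problem for real $n$-dimensional tori in $\C^n$ under biholomorphic mappings that preserve $\Omega=dz_1\wedge\dots\wedge dz_n$. Such mappings are called \emph{unimodular}. Two compact submanifolds are \emph{unimodularly equivalent} if a unimodular mapping defined near the first carries it onto the second. Throughout, $n\ge2$, analytic means real analytic, and $\T=\R/2\pi\Z$.

A nowhere vanishing complex $n$-form on an oriented $n$-manifold $M$ can be written as
\[
\omega=e^{i\mu}|\omega|,
\]
with a positive volume form $|\omega|$ and a \emph{phase} $\mu\colon M\to\T$. We call $\omega$ \emph{non-critical} if $\mu$ is a submersion. An immersion $\varphi\colon M\to\C^n$ is totally real if $\varphi^*\Omega$ has no zeros, and non-critical if $\varphi^*\Omega$ is non-critical. By a \emph{non-critical torus} we mean an embedded non-critical analytic submanifold diffeomorphic to the standard torus
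\[
T^n\colon z_j=e^{i\theta_j},\qquad \theta\in\T^n.
\]

X.~Gong found the local unimodular invariants of totally real submanifolds in \cite{G1}. Approximation by unimodular automorphisms of $\C^n$ along such submanifolds was studied by F.~Forstneri\v c \cite{F}. The global classification was begun in \cite{G2}. Let $\|\cdot\|_r$ be the supremum norm on the annulus $e^{-r}<|z_j|<e^r$, $0<r<1$. By a KAM argument, Gong \cite[Theorem 1.3]{G2} proved that if $\varphi$ is holomorphic there and $\|\varphi-\Id\|_r\le\epsilon_0r^4$, then $\varphi(T^n)$ is unimodularly equivalent to the image of $T^n$ under
\begin{equation}\label{gong}
(z_1,z')\mapsto(\zeta^{-1}g(\zeta z_1),z'),\qquad \zeta=z_2\cdots z_n,\qquad
\frac{d}{ds}g(e^{is})=\rho e^{i(s+k(s))}.
\end{equation}
Here $\rho>0$, and $k$ is a real function on $\T$ of mean zero, unique up to translation by $\pi$. We know of no later improvement of this theorem.

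Our main result removes the smallness condition. Two further invariants then appear. Consider pairs $(Y,p)$, where $Y$ is an oriented manifold diffeomorphic to $T^n$ and $p\colon Y\to\T$ is a smooth submersion with connected fibers. Let $\F_n$ be the set of these \emph{fiberings}, up to orientation-preserving diffeomorphisms commuting with the projections. Reversing the orientation gives an involution $\tau\mapsto\bar\tau$ of $\F_n$. It fixes the \emph{trivial} class, that of $(T^n,\theta_1)$.

We shall see that every oriented non-critical torus $M$ has a decomposition
\begin{equation}\label{dec}
\Omega|_M=i^{n-1}\rho\,e^{i(mp+k(p))}\nu,\qquad p_*\nu=(2\pi)^{n-1}ds .
\end{equation}
Here $(M,p)$ is an analytic fibering, $\nu$ is a positive analytic volume form, $p_*\nu$ is the image measure, $m\ge1$ is an integer, and $\rho>0$. The function $k\colon\T\to\R$ is analytic and satisfies
\begin{equation}\label{k}
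m+k'>0,\qquad \int_\T k\,ds=0,\qquad \int_\T e^{i(ms+k(s))}ds=0 .
\end{equation}
Let $\tau\in\F_n$ be the class of $(M,p)$.

\begin{thm}\label{main}
The assignment $M\mapsto(\tau,m,\rho,k)$ induces a bijection from the unimodular equivalence classes of non-critical tori in $\C^n$ onto the set of all quadruples with $\tau\in\F_n$, $m\ge1$, $\rho>0$ and analytic $k$ satisfying \eqref{k}, taken modulo the equivalence relation generated by
\begin{equation}\label{rel}
(\tau,m,\rho,k)\sim(\bar\tau,m,\rho,k(\,\cdot-\pi/m)).
\end{equation}
\end{thm}

Whether $\tau$ carries any information depends on the dimension.

\begin{thm}\label{fib}
The set $\F_n$ consists of the trivial class for $n\le4$. It is countably infinite for every $n\ge5$.
\end{thm}

Thus $(m,\rho,k)$ is a complete invariant if and only if $n\le4$. Theorem~\ref{fib} rests on the mapping classes of $T^{n-1}$. For $n\ge7$ it can be read off from the computations of A.~Hatcher \cite{H} and W.~C.~Hsiang and R.~Sharpe \cite{HS}; see J.-C.~Sikorav \cite{S} for related results on closed $1$-forms. Hatcher's statement includes $T^5$, but in that case it relies on an unproved claim, as noted in \cite{BKKT}. The existence of homotopically trivial, non-trivial mapping classes of $T^4$ follows from the recent preprint \cite{T4}. We give one direct proof for all $n\ge5$, based on the barbell diffeomorphisms of R.~Budney and D.~Gabai \cite{BG1,BG2}.

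The two theorems determine the exact scope of Gong's normal form.

\begin{thm}\label{sharp}
A non-critical torus has the normal form \eqref{gong} if and only if $m=1$ and $\tau$ is trivial. In particular:
\begin{enumerate}
\item[(a)] The normal form holds for every analytic embedding of $T^n$ that is joined to $\Id$ by a $C^2$-continuous path of smooth non-critical immersions. This covers a $C^2$-neighborhood of $\Id$, and hence all $\varphi$ with $\|\varphi-\Id\|_r\le\epsilon(n)r^2$. The exponent $2$ cannot be lowered.
\item[(b)] For $n\le4$ it holds for every non-critical torus with $m=1$.
\item[(c)] For $n\ge5$ and $0<\alpha<1$, every $C^{1,\alpha}$-neighborhood of $T^n$ contains infinitely many pairwise inequivalent non-critical tori with $(m,\rho,k)=(1,1,0)$, none of which has the normal form.
\end{enumerate}
\end{thm}

Gong also asked which non-critical forms are induced by immersions, and he realized the exact forms that are close to $\Omega|_{T^n}$ in an analytic norm \cite[Theorem 1.4]{G2}. For the torus we answer the question completely.

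\begin{thm}\label{real}
A non-critical analytic complex $n$-form $\omega$ on $T^n$ equals $\varphi^*\Omega$ for an analytic embedding $\varphi\colon T^n\to\C^n$ if and only if $\int_{T^n}\omega=0$.
\end{thm}

The paper is arranged in the following way. Section 2 defines the invariants and proves that they are complete. Section 3 constructs normal forms for the trivial fibering. In section 4 we realize an arbitrary fibering by a $C^{1,\alpha}$-small perturbation of these normal forms, which gives Theorems \ref{main} and \ref{real}. Section 5 contains the proofs of Theorems \ref{fib} and \ref{sharp}.

\section{Invariants of non-critical forms}

In this section $M$ is an analytic submanifold of a Euclidean space, diffeomorphic to $T^n$, and $\omega$ is a non-critical analytic form on $M$ with $\int_M\omega=0$. Since $\Omega$ is exact, this includes $\omega=\Omega|_M$.

\subsection{The definition of the invariants}
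We begin with a standard observation.

\begin{lemma}\label{stab}
The class of a fibering $p$ is unchanged by a $C^1$-small perturbation of $p$, and by composing $p$ with an orientation-preserving diffeomorphism of $\T$.
\end{lemma}
\begin{proof}
In both cases the two mappings are joined by a smooth path of submersions $p_t$. Choose vector fields $X_t$ with $dp_t(X_t)=-\partial_tp_t$. Their flow $\phi_t$ satisfies $p_t\circ\phi_t=p_0$.
\end{proof}

\begin{lemma}\label{inv}
For each orientation of $M$, the form $\omega$ has a decomposition \eqref{dec} satisfying \eqref{k}. As the orientation and the decomposition vary, $(\tau,m,\rho,k)$ runs through exactly one equivalence class of \eqref{rel}.
\end{lemma}
\begin{proof}
Let $\mu$ be the phase of $i^{1-n}\omega$, and write $\mu_*\pi_1(M)=m\Z$ with $m\ge0$. A real function on $M$ has a critical point, so $m\ge1$. Thus $\mu=m\sigma$ for a submersion $\sigma\colon M\to\T$ that is surjective on $\pi_1$. It is a fiber bundle with connected fibers, and it is unique up to adding a multiple of $2\pi/m$.

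Write $|\omega|=\rho\nu$ with $\int\nu=(2\pi)^n$. The flow of an analytic vector field $V$ with $d\sigma(V)=1$ gives analytic local trivializations of $\sigma$. Hence $\sigma_*\nu$ has a positive analytic density. There is therefore an analytic diffeomorphism $\kappa(s)=s+k(s)/m$ of $\T$ such that $p=\kappa^{-1}\circ\sigma$ satisfies $p_*\nu=(2\pi)^{n-1}ds$. It is unique up to precomposition with a rotation, and the condition $\int k\,ds=0$ fixes that rotation. This gives \eqref{dec}. The last condition in \eqref{k} says that $\int\omega=0$.

Conversely, every decomposition arises in this way, from $\sigma=p+k(p)/m$. Adding a constant $c$ to $\sigma$ replaces $(p,k)$ by $(p+c,k(\,\cdot-c))$. The possible constants are the even multiples of $\pi/m$ if the orientation is kept, and the odd multiples if it is reversed. Lemma~\ref{stab} finishes the proof.
\end{proof}

\subsection{Moser's theorem along the fibers}
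The KAM argument of \cite{G2} is replaced by the deformation method of J.~Moser \cite{M}, applied fiber by fiber. Smooth fibered versions of that method are known; see \cite{PT}. We need an analytic one.

\begin{prop}\label{moser}
Let $(M_0,p_0)$ and $(M_1,p_1)$ be analytic fiberings in the same class of $\F_n$. Let $\nu_0,\nu_1$ be positive analytic volume forms with $p_{0*}\nu_0=p_{1*}\nu_1$. Then there is an analytic diffeomorphism $\phi\colon M_0\to M_1$ with $p_1\circ\phi=p_0$ and $\phi^*\nu_1=\nu_0$.
\end{prop}
\begin{proof}
Approximate a smooth isomorphism of the fiberings in $C^1$ by an analytic mapping $\phi'$, using polynomials and an analytic tubular retraction. The function $t=p_0-p_1\circ\phi'$ is $C^1$-small, so we may regard it as real-valued. Let $v^t$ be the flow of an analytic vector field $V$ with $dp_1(V)=1$. Then $x\mapsto v^{t(x)}(\phi'(x))$ is an analytic isomorphism of the fiberings. We may thus assume that $M_0=M_1$, $p_0=p_1=p$ and $\nu_1=(1+a)\nu_0$, where $a$ has mean zero on every fiber for the density $\nu_0/dp$.

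Fix an analytic metric, let $\nabla'$ be the gradient along the fibers, and put $Lu=\operatorname{div}_{\nu_0}\nabla'u$. On each fiber $L$ is a weighted Laplacian. The fibers are connected, so $Lu=a$ has a unique solution with mean zero on every fiber.

We claim that $u$ is analytic on $M_0$. In an analytic local trivialization with fiber $F$ and base coordinate $s$, we have $u_s=(L_s+\ell_s)^{-1}a_s$, where $\ell_s$ is the mean over the fiber. The operators $L_s+\ell_s\colon C^{2,\alpha}(F)\to C^\alpha(F)$ are invertible. They extend holomorphically, as does $a_s$, to $s$ in a small complex disc. Hence $u_s$ extends holomorphically too, and $L_su_s=a_s$ persists. On the product of the disc with $F$ we get
\[
(4\partial_s\partial_{\bar s}+L_s)u=a .
\]
For a small disc this equation is elliptic with analytic coefficients, which proves the claim.

Put $\nu_t=(1+ta)\nu_0$ and $X_t=-\nabla'u/(1+ta)$. Then $d\iota_{X_t}\nu_t=-a\nu_0=-\partial_t\nu_t$. The flow $\phi_t$ of $X_t$ is analytic, preserves $p$, and satisfies $\phi_t^*\nu_t=\nu_0$.
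\end{proof}

\begin{cor}\label{complete}
Two forms as above have equivalent invariants if and only if one is the pull-back of the other by an analytic diffeomorphism. Two non-critical tori have equivalent invariants if and only if they are unimodularly equivalent.
\end{cor}
\begin{proof}
Invariance follows from Lemma~\ref{inv}. Conversely, by that lemma equivalent invariants can be made equal, and then Proposition~\ref{moser} matches the decompositions \eqref{dec}. For tori we complexify, as in \cite{G2}. The diffeomorphism extends to a biholomorphism between neighborhoods. Its Jacobian equals $1$ on a totally real $n$-dimensional submanifold, hence identically.
\end{proof}

\section{The normal form for the trivial fibering}

Fix $m,\rho,k$ satisfying \eqref{k}, and put $\mu(s)=ms+k(s)$. There is a closed analytic curve $g\colon\T\to\C$ with $g'=\rho e^{i\mu}$. Write $d\theta=d\theta_1\wedge\dots\wedge d\theta_n$.

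\begin{prop}\label{model}
There is an analytic embedding $\varphi_0\colon T^n\to\C^n$ with $\varphi_0^*\Omega=i^{n-1}g'(\theta_1)\,d\theta$.
\end{prop}
\begin{proof}
Write $s=\theta_1$. The mapping
\[
\Lambda(w)=(w_1e^{-i(w_2+\dots+w_n)},e^{iw_2},\dots,e^{iw_n})
\]
is injective on $\C\times(\C/2\pi\Z)^{n-1}$, and $\Lambda^*\Omega=i^{n-1}dw_1\wedge\dots\wedge dw_n$.

If $m=1$, then $g$ is a simple convex curve, and we take $\varphi_0=\Lambda(g(s),\theta_2,\dots,\theta_n)$. Up to a linear change of the angles this is \eqref{gong}. If $m\ge2$ and $n\ge3$, we take
\[
\varphi_0=\Lambda(g(s),\ \theta_2+i\cos s,\ \theta_3+i\sin s,\ \theta_4,\dots,\theta_n).
\]
It is injective because $|z_2|$ and $|z_3|$ determine $s$.

Now let $n=2$, and let $2\pi/l$ be the least period of $g$. As a curve on $\R/(2\pi/l)\Z$, $g$ has finitely many pairs of points with equal images. Otherwise two of its analytic arcs would coincide. Since the speed is constant, this would give $g(s_1+t)\equiv g(s_0\pm t)$ for distinct points $s_0,s_1$. The plus sign contradicts the minimality of the period, and the minus sign forces a zero of $g'$.

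Choose a real trigonometric polynomial $c(s)$ of period $2\pi/l$ that separates each of these pairs. Then $\psi=\Lambda(g(s),\theta_2+ic(s))$ induces the required form and is an $l$-fold covering of an embedded torus. On a thin complex neighborhood of $\T^2$, the holomorphic extension of $\psi$ identifies only points that differ by some $(2\pi j/l,0)$.

To separate the sheets, put $t=s+\theta_2$ and
\[
G=i\sin t-\frac{\cos t+\sin t}{\mu'(s)},\qquad Z=G_{\theta_2}\,\partial_s-(G_s+i\mu'G)\,\partial_{\theta_2}.
\]
Since $g''=i\mu'g'$, we have $\iota_Z(g'\,ds\wedge d\theta_2)=d(g'G)$. So the holomorphic flow $\phi^\epsilon$ of $Z$ preserves $g'\,ds\wedge d\theta_2$. At real points, $\operatorname{Im}Z=(\cos t,\sin t)$.

Let $\varphi_0=\psi\circ\phi^\epsilon|_{\T^2}$ with $\epsilon>0$ small. If $\varphi_0(x')=\varphi_0(x)$, then $\phi^\epsilon(x')=\phi^\epsilon(x)+(2\pi j/l,0)$ for some $j$. The real and imaginary parts give
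\[
x'=x+(2\pi j/l,0)+O(\epsilon),\qquad \operatorname{Im}Z(x')=\operatorname{Im}Z(x)+O(\epsilon).
\]
Hence $e^{2\pi ij/l}=1+O(\epsilon)$. For small $\epsilon$ it follows that $l$ divides $j$, and so $x'=x$.
\end{proof}

\section{The realization of the invariants}

We shall show that every fibering can be made H\"older-close to the linear one, and that H\"older-small exact perturbations of a form can be realized. Fix $0<\alpha<1$.

\subsection{A Jacobian equation}
The next lemma adapts the contraction argument of B.~Dacorogna and J.~Moser \cite{DM}. Smallness is required only on the real torus.

\begin{lemma}\label{jac}
Let $\varphi_0\colon T^n\to\C^n$ be a totally real analytic embedding. There are $\epsilon,C>0$ with the following property. For every complex-valued analytic function $b$ on $T^n$ of mean zero with $\|b\|_{C^\alpha}<\epsilon$, there is an analytic embedding $\varphi$ such that
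\[
\varphi^*\Omega=\varphi_0^*\Omega+b\,d\theta,\qquad \|\varphi-\varphi_0\|_{C^{1,\alpha}}\le C\|b\|_{C^\alpha}.
\]
\end{lemma}
\begin{proof}
Write $\varphi_0^*\Omega=J\,d\theta$. Choose $r_0$ so that $\varphi_0$ and $1/J$ are holomorphic near the strip $|\operatorname{Im}\theta|\le r_0$. For $r\le r_0$, let $\mathcal H_r$ be the Banach space of periodic holomorphic functions of mean zero on $|\operatorname{Im}\theta|<r$ with finite norm
\[
|c|_r=\sup_{|y|<r}\|c(\,\cdot+iy)\|_{C^\alpha}.
\]
Put $Rc=D\varphi_0\,X$, where $X=J^{-1}\nabla\Delta^{-1}c$. The Fourier multiplier $\Delta^{-1}$ commutes with imaginary translations. So the Schauder estimate bounds the $C^{1,\alpha}$-norm of $Rc$ on each slice $\operatorname{Im}\theta=y$ by $C|c|_r$, with $C$ independent of $r$.

The part of $(\varphi_0+Rc)^*\Omega$ that is linear in $c$ is $d\iota_X(J\,d\theta)=c\,d\theta$. Hence
\[
(\varphi_0+Rc)^*\Omega=(J+c+Q(c))\,d\theta,
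\]
where $Q(c)$ is a polynomial in $D(Rc)$ with terms of degrees $2,\dots,n$. By Stokes' theorem $Q(c)$ has mean zero. On the unit ball of $\mathcal H_r$,
\[
|Q(c)-Q(c')|_r\le C(|c|_r+|c'|_r)\,|c-c'|_r ,
\]
uniformly in $r$. Since $b$ is analytic, $|b|_r\le2\|b\|_{C^\alpha}$ for some $r>0$. For small $\epsilon$, the mapping $c\mapsto b-Q(c)$ is then a contraction of the ball $|c|_r\le2|b|_r$. Its fixed point gives $\varphi=\varphi_0+Rc$, which is an embedding because it is $C^1$-close to $\varphi_0$.
\end{proof}

\subsection{Fiberings close to the linear one}
Let $(T^n,p)$ be a fibering. The homotopy class of $p$ is primitive, so after a change of coordinates in $SL_n(\Z)$ it is that of $\theta_1$. Lift $p$ to a function $\tilde p$ on $W=\R\times\T^{n-1}$; then $\tilde p-\theta_1$ is bounded. Let $A^t$ be translation by $2\pi t$ in $\theta_1$, and put $A=A^1$.

Let $v^t$ be the lifted flow of a vector field $V$ on $T^n$ with $dp(V)=1$. It identifies $W$ with $\R\times F$, where $F=\tilde p^{-1}(0)$, in such a way that
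\[
\tilde p(t,y)=t,\qquad A(t,y)=(t+2\pi,h(y))
\]
for a diffeomorphism $h$ of $F$, the monodromy.

\begin{lemma}\label{pseudo}
There is a diffeomorphism $G$ of $B=[0,2\pi]\times F$ that equals $\Id$ near $t=0$ and $\Id\times h$ near $t=2\pi$. In other words, $h$ is pseudo-isotopic to the identity.
\end{lemma}
\begin{proof}
The isotopy $v^{-2\pi u}A^u$, $0\le u\le1$, joins $\Id$ to $\Id\times h$. Its generating vector field is $A$-invariant, hence bounded. Multiply it by a function of $t$ that is $0$ near $-\infty$ and $1$ near $+\infty$. The time-one map of the new field equals $\Id$ for $t\ll0$ and $\Id\times h$ for $t\gg0$. Conjugating by an affine change of $t$ gives $G$.
\end{proof}

\begin{prop}\label{squeeze}
Every class in $\F_n$ contains analytic fiberings $p_L\colon T^n\to\T$, $L=1,2,\dots$, such that
\[
p_L=\theta_1+O(1/L),\qquad dp_L=O(1),\qquad p_{L*}d\theta=(2\pi)^{n-1}ds .
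\]
\end{prop}
\begin{proof}
The blocks $A^jB$, $j\in\Z$, tile $W$. Define $P_L\colon W\to\R$ on $A^jB$ by
\[
P_L=\tilde p\quad\text{if } L\mid j,\qquad P_L=2\pi j+\tilde p\circ G^{-1}\circ A^{-j}\quad\text{otherwise}.
\]
This function equals $\tilde p$ near the boundaries of the blocks, so it is a smooth submersion. It satisfies $P_L\circ A^L=P_L+2\pi L$, and both $P_L-\theta_1$ and $dP_L$ are bounded independently of $L$. Thus
\[
\hat p_L(\theta)=L^{-1}P_L(L\theta_1,\theta_2,\dots,\theta_n)
\]
is a fibering of $T^n$ satisfying the first two estimates.

To find its class, note that $W/A^L$ consists of $L$ copies of $B$ glued cyclically. The point $(2\pi,h(y))$ of each copy is glued to the point $(0,y)$ of the next. On $L-1$ of the copies, $P_L$ is trivialized by $G^{-1}$, which fixes $(0,y)$ and sends $(2\pi,h(y))$ to $(2\pi,y)$. In these trivializations $L-1$ of the gluings are the identity, and the remaining one is $h$. So $\hat p_L$ has the same oriented fiber and the same monodromy as $p$, and it lies in the class of $p$.

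Write $\hat p_{L*}d\theta=(2\pi)^{n-1}w_L\,ds$. On each interval $[2\pi j/L,2\pi(j+1)/L]$, the density $w_L$ is obtained from one of two fixed positive functions by rescaling the variable. Both functions have mean one, since $B$ has volume $(2\pi)^n$. Hence $\kappa_L(s)=\int_0^sw_L$ satisfies $\kappa_L=s+O(1/L)$ and $\kappa_L'=O(1)$.

All these estimates persist when $\hat p_L$ is replaced by a sufficiently close analytic approximation and $w_L,\kappa_L$ are recomputed. Then $p_L=\kappa_L\circ\hat p_L$ has the three stated properties. By Lemma~\ref{stab} its class is that of $p$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{real}}
By Corollary~\ref{complete}, the assignment in Theorem~\ref{main} is well defined and injective. Given $(\tau,m,\rho,k)$, take $g$ and $\varphi_0$ from section 3, and take $p_L$ in the class $\tau$ from Proposition~\ref{squeeze}. The analytic function
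\[
b_L=i^{n-1}\big(g'(p_L)-g'(\theta_1)\big)
\]
has mean zero. It is $O(1/L)$ with bounded derivative, so $\|b_L\|_{C^\alpha}=O(L^{\alpha-1})$. For large $L$, Lemma~\ref{jac} gives an analytic embedding $\varphi_L$ with
\begin{equation}\label{approx}
\varphi_L^*\Omega=i^{n-1}\rho\,e^{i(mp_L+k(p_L))}d\theta,\qquad \|\varphi_L-\varphi_0\|_{C^{1,\alpha}}=O(L^{\alpha-1}).
\end{equation}
This is a decomposition \eqref{dec} with the prescribed invariants, and Theorem~\ref{main} is proved.

In Theorem~\ref{real}, the condition $\int\omega=0$ is necessary by Stokes' theorem. If it holds, choose a non-critical torus $M$ with the same invariants as $\omega$. Corollary~\ref{complete} gives an analytic diffeomorphism $\varphi\colon T^n\to M$ with $\varphi^*\Omega=\omega$. \qed

\section{Fiberings of the torus over the circle}

\subsection{The case $n\le4$}
In the notation of section 4, $F$ is a closed orientable manifold homotopy equivalent to $T^{n-1}$, and $h$ is homotopic to the identity. For $n\le3$ it is classical that $F\cong T^{n-1}$ and that $h$ is isotopic to the identity.

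For $n=4$, the Poincar\'e conjecture \cite{MT} shows that $F$ is irreducible. By F.~Waldhausen \cite{W}, a closed orientable irreducible $3$-manifold homotopy equivalent to a Haken manifold is homeomorphic to it, and homotopic homeomorphisms of a closed Haken manifold are isotopic. Both statements hold smoothly, the second by J.~Cerf \cite{C}. So again $F\cong T^3$ and $h$ is isotopic to the identity. In all these cases the fibering is trivial.

\subsection{Barbell diffeomorphisms}
From now on $q=n-1\ge4$, $\Gamma=\Z^q$ and $X=\R^q/\Gamma$. We call the last basis vector $e=e_q$ vertical. Put $b=2$ if $q=4$, and $b=3$ if $q\ge5$.

Let $C_1,C_2\subset\R^{q-1}$ be disjoint small smooth convex discs of dimensions $3$ and $q-b+1$, with boundaries $S_1,S_2$. Join $S_1$ to $S_2$ by an arc $\gamma$ that otherwise misses the discs. Let $P$ be the closed $\epsilon$-neighborhood of $S_1\cup\gamma\cup S_2$, smoothed at the ends of $\gamma$. For a smooth function $H$ with $|H|\le1/5$, put
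\[
K=\{(w,H(w)+u):w\in P,\ u\in I\}\subset\R^q,\qquad I=[-\epsilon,\epsilon].
\]
We use $(w,u)\in P\times I$ as coordinates on $K$, and we also view $S_i$ and $C_i$ as lying on the graph of $H$. The data will be chosen so that the $\Gamma$-translates of $K$ are disjoint for small $\epsilon$.

The manifold $K$ is the barbell $(S^2\times D^{q-2})\natural(S^{q-b}\times D^b)$. It is the product of $D^{b-1}$ with the complement of a small ball in $S^2\times D^{q-b-1}$. An element of $\pi_b(S^2)\cong\Z$ is a $D^{b-1}$-family of loops in $S^2$. Dragging the ball along these loops gives a diffeomorphism of $K$ equal to the identity near $\partial K$, and the construction is additive up to isotopy. Let $\beta$ correspond to a generator. We use three facts from \cite[Propositions 2.4--2.6]{BG2}.
\begin{enumerate}
\item[(B1)] If $E_1,E_2$ are normal discs of $S_1,S_2$ in $K$, then the framed submanifold $E_2\cap\beta^{-N}(E_1)$ of $E_2$, made transverse, represents $\pm N\in\pi_b(S^2)$.
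\item[(B2)] The mapping $\beta$ is isotopic to the identity with support in a neighborhood of $K\cup C_2$, hence with compact support in $\R^q$.
\item[(B3)] If $K$ is embedded in a $q$-manifold in which $S_2$ bounds an embedded disc, then the extension of $\beta$ by the identity is pseudo-isotopic to the identity.
\end{enumerate}
Let $f$ be the diffeomorphism of $\R^q$ that commutes with $\Gamma$, equals $\beta$ on $K$, and is the identity off $K+\Gamma$.

\begin{prop}\label{nontriv}
The barbell $K$ can be chosen so that, for every odd $N$, the diffeomorphism of $X$ induced by $f^N$ is not isotopic to the identity.
\end{prop}

In the proof we write $f,\beta$ for $f^N,\beta^N$. Consider
\[
\Phi\colon X\times[0,1]\to\R^q,\qquad \Phi(x,t)=f(x+te)-f(x).
\]
It equals $0$ at $t=0$ and $e$ at $t=1$. It omits all other points of $\Gamma$, because $f$ is injective and commutes with $\Gamma$. An isotopy to the identity would lift to $\R^q$ and deform $\Phi$ to $\Phi_0(x,t)=te$ through mappings with these properties. We exclude such a deformation by invariants related to the scanning invariants of \cite{BG1,BG2} and to the theta invariant of T.~Watanabe \cite{Wa}.

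\subsection{Proof of Proposition \ref{nontriv} for $q\ge5$}
Place $C_1+e_1$ and $C_2$ near $e_1/2$ so that their boundaries meet in exactly two points $a,a'$. We require that near $a$ the boundaries are the planes $a+\R^2\times0$ and $a+0\times\R^{q-3}$, respectively. Two rounded boxes will do. Let $\gamma$ run near the $x_1$-axis, cross $x_1=0$ once transversally, and miss the non-trivial translates of $S_1\cup\gamma\cup S_2$. Then $P$ lies in the box $|x_1|<3/4$, $|x_j|<1/4$ $(j\ge2)$. Take $H=0$ near $C_2$, $H=1/10$ near $a-e_1$, and $H=-1/10$ near $a'-e_1$.

Restrict $\Phi$ to the parallelized $q$-manifold $\{x\in X:x_1=0\}\times[0,1]$. Let $Z$ be the preimage of the ray $e_1-(0,\infty)e$. Here and below, solution sets are made transverse by small perturbations and are framed by their equations. Then $Z$ is a closed framed $1$-manifold. Its class in the framed bordism group $\Omega_1^{\rm fr}=\Z/2$ is invariant under the deformations above, and it is zero for $\Phi_0$. We show that $[Z]\ne0$.

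Let $(x,t)\in Z$ and $y=x+te$. The first coordinates of $f(x)$ and $f(y)$ lie in $(-3/4,3/4)$ and differ by $1$. So $f$ moves both points, and we may assume $x\in K$. Then $y\in K$ too, since $y\in K+e$ would make $f(y)$ higher than $f(x)$. Thus $x=(w,u)$ and $y=(w,v)$, where
\[
w\in P_0=P\cap\{x_1=0\},\qquad (u,v)\in\Delta=\{(u,v)\in I^2:u\le v\}.
\]
By the choice of heights, $\beta(x)$ lies over a point $a-e_1+\xi$ and $\beta(y)$ over a point $a+\zeta$, with $\xi,\zeta$ small. Split these vectors according to $\R^2\times\R^{q-3}$, so that $|\xi''|,|\zeta'|\le\epsilon$. The equations of $Z$ are
\[
\xi'=r\zeta',\qquad \zeta''=r\xi''
\]
with $r=1$. For $0\le r\le1$ there is no solution on the boundary of the ball $P_0\times\Delta$. Indeed, there either $x=y$, or one of $x,y$ is fixed by $\beta$ and lies over $P_0$. So we may take $r=0$, and the equations become
\begin{equation}\label{cob}
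\beta(w,u)\in E_1,\qquad \beta(w,v)\in E_2,
\end{equation}
where $E_1$ and $E_2$ are the normal discs at $a-e_1$ and $a$.

Now consider \eqref{cob} on the parallelized manifold $(P\cap\{x_1\ge0\})\times\Delta$. There is no solution with $u=v$. There is none with $(w,u)\in\partial K$, since $E_1$ lies over $x_1<0$. The only remaining faces are $w\in P_0$ and $v=\epsilon$. On the latter, $\beta(w,v)=(w,v)$, so the second condition says that $(w,u)\in E_2$. The solution set is therefore a framed bordism from $Z$ to $E_2\cap\beta^{-1}(E_1)$. By (B1), $[Z]$ is an odd multiple of the stable Hopf class, which is non-zero. \qed

\subsection{Proof of Proposition \ref{nontriv} for $q=4$}
Place the bodies $C_1+e_1$ and $C_2-e_2$ near the origin of $\R^3$. We require that they meet the $x_1$-axis in segments $[a_1,a_3]$ and $[a_2,a_4]$, where
\[
a_1<a_2<a_3<a_4,
\]
and that their boundaries are flat and perpendicular to the axis near these four points. Let $\gamma$ run along the axis through $a_1,\dots,a_4$ in this order. We choose it so that its image in $\R^3/\Z^3$ is embedded, meets the image of $C_1$ only in $[a_1,a_3]$ and the initial point, and meets the image of $C_2$ only in $[a_2,a_4]$ and the end point.

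Put $\lambda=1/20$. Let $H$ equal $0$ near $a_1$ and $a_3$, $\lambda$ near $C_1$, $2\lambda$ near $C_2$, and $3\lambda$ near $a_2$ and $a_4$. Up to translation, $P$ has three kinds of overlap with its translates. It meets $P+e_1$ near $a_1,a_3$, it meets $P-e_2$ near $a_2,a_4$, and it meets $P+e_1+e_2$ near $S_2$. Comparing heights, we see that the translates of $K$ are disjoint. Moreover, for $c\in\Z^3$, a point of $K+c$ can lie vertically above a point of $K$ only if
\begin{equation}\label{above}
c\in\mathcal E=\{0,\ e_1,\ e_2,\ -e_1-e_2\}.
\end{equation}

\emph{The invariant.} Let $\delta$ be an even bump function of integral one with very small support, and put
\[
\Theta(w)=\delta(w_1)\delta(w_2)\delta(w_3)\,dw_1\wedge dw_2\wedge dw_3 .
\]
On $w_4<0$, let $\eta$ be the pull-back of $\Theta$ by $(w_1,w_2,w_3)/\ell(w_4)$. Here $0<\ell\le1$ is smooth, equals $|w_4|$ near $0$, and equals $1$ for $w_4\le-\lambda/2$. Extended by zero, $\eta$ is a closed form on $\R^4\setminus0$. It is concentrated along the downward ray and has integral $\pm1$ over spheres about $0$. Put
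\[
A=(\Phi-e_1)^*\eta,\qquad B=(\Phi-e_1-e_2)^*\eta,\qquad \mathcal W=\int_{X\times[0,1]}A_0\wedge B,
\]
where $A_0$ is the primitive of $A$ obtained by integrating in $t$ from $0$. Along a deformation of $\Phi$, the form $d(A_0\wedge B)=A\wedge B$ vanishes, being a $6$-form pulled back from an open subset of $\R^4$. Also $B=0$ on $t=0,1$. So $\mathcal W$ is invariant by Stokes' theorem, and it is zero for $\Phi_0$. We show that $\mathcal W=\pm N$.

\emph{Localization.} Suppose that $y=x+te$ and that $f(y)$ lies vertically below $f(x)+e_1+e_2$. If $f$ fixed one of $x,y$, it would have to move the other, and \eqref{above} would give $e_1+e_2\in\mathcal E$. So $f$ moves both, and we may assume $x\in\operatorname{int}K$ and $y\in\operatorname{int}K+c$. The heights force $c\in\Z^3$. Both $c$ and $e_1+e_2-c$ then lie in $\mathcal E$, so $c=e_1$ or $c=e_2$.

By compactness, if the support of $\delta$ is small enough, $B$ is supported in the interiors of the two sets $\{x\in K,\ x+te\in K+c\}$, $c=e_1,e_2$. Each consists of two $5$-balls. The integral of $A_0\wedge B$ over such a ball does not depend on the primitive $A_0$ chosen there. For $c=e_2$, the horizontal part of $\Phi$ lies in $e_2+P-P$. This set misses $e_1$, because $e_1-e_2\notin\pm\mathcal E$. Hence $A=0$ on these two balls, and they contribute nothing.

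For $c=e_1$, write $\xi=(\xi_1,\xi')\in\R\times\R^2$. Both balls are parametrized, with the same orientation, by $D=\{|\xi_1|,|\xi'|\le\epsilon\}\times I^2$. Namely, $(x,x+te-e_1)=J_{i,1}(\xi,u,v)$ for $i=1,3$, where
\[
J_{i,r}(\xi,u,v)=\big((a_i+(r\xi_1,\xi'),u),\ (a_i-e_1+(\xi_1,r\xi'),v)\big)\in K\times K .
\]
Let $(x,y)$ now denote a point of $K\times K$. On $D$, the forms $A$ and $B$ are the pull-backs of $\eta(y-x)$ and $\kappa=\eta(y-x-e_2)$ by $(\beta\times\beta)\circ J_{i,1}$. The form $\kappa$ is supported where $x$ lies over $a_l+\xi$ and $y$ lies over $a_l+e_2+\zeta$, with $l=2,4$ and $\xi,\zeta$ small. There it is the case $r=1$ of
\[
\kappa_r=\Theta(r\zeta_1-\xi_1,\ \zeta'-r\xi').
\]

Treat $r\in[0,1]$ as a variable in both $J_{i,r}$ and $\kappa_r$. This extends $A$ and $B$ to closed forms on $D\times[0,1]$. Their product is zero, since $\eta(y-x)$ vanishes on the support of $\kappa_r$. Also $B$ vanishes near $\partial D\times[0,1]$: there one component of $J_{i,r}$ is fixed by $\beta$ and lies away from the points $a_l$ and $a_l+e_2$. By Stokes' theorem we may compute both integrals at $r=0$.

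\emph{The computation.} The mapping $J_{i,0}$ identifies $D$ with $M_i\times U_i$. Here $M_i$ is the $3$-ball cutting $K$ at $a_i$, and $U_i$ is the normal disc of $S_1$ at $a_i-e_1$. We have
\[
\kappa_0=-\sum_{l=2,4}d\chi_l(x)\wedge\sigma_l(y).
\]
The function $\chi_l$ on $K$ equals $0$ on the $S_1$-side of $a_l$ and $1$ on the $S_2$-side, and varies only near $a_l$. The closed $2$-form $\sigma_l$ is dual to the normal disc of $S_2$ at $a_l+e_2$. Put $\psi_{il}=\chi_l-\chi_l|_{M_i}$, the subtracted term being a constant. Then $-B$ has the primitive $\sum_l\psi_{il}(\beta x)\,\beta^*\sigma_l(y)$, which has compact support in the interior of $M_i\times U_i$. Integration by parts gives
\[
\pm\mathcal W=\sum_{i,l}\int_{y\in U_i}\Psi_{il}(\beta y)\,\beta^*\sigma_l,\qquad
\Psi_{il}(z)=\int_{x\in\beta(M_i)}\psi_{il}(x)\,\eta(z-x).
\]

Let $z=\beta(y)$ lie in the support of $\sigma_l$, with $y\in U_i$. The form $\psi_{il}(x)\eta(z-x)$ is closed on $K\setminus z$, because $d\chi_l$ and $\eta(z-\cdot)$ have disjoint supports. It vanishes on $M_i$. Let $K_i$ be the part of $K$ on the $S_1$-side of $M_i$. Then
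\[
\beta(M_i)-M_i=\partial\beta(K_i)-\partial K_i,
\]
and $z$ lies in the interior of $\beta(K_i)$ but outside $K_i$. So, up to a universal sign, $\Psi_{il}(z)=\psi_{il}(z)$. This is $1$ if $i<l$ and $0$ otherwise. With $n_{il}=\int_{U_i}\beta^*\sigma_l$, we obtain
\[
\pm\mathcal W=n_{12}+n_{14}+n_{34}.
\]
The axis enters the two bodies at $a_1,a_2$ and leaves them at $a_3,a_4$. Hence $[U_3]=-[U_1]$ in $H_2(K,\partial K)$ and $[\sigma_4]=-[\sigma_2]$ in $H^2(K)$. As $n_{il}$ is the value of $[\sigma_l]$ on the cycle $\beta(U_i)-U_i$, we get $n_{12}=-n_{14}=n_{34}$. By (B1) this number is $\pm N$. Therefore $\mathcal W=\pm N\neq0$. \qed

\subsection{Proof of Theorem \ref{fib}}
The case $n\le4$ was settled above. By Lemma~\ref{stab} the classes are open subsets of a separable space, so $\F_n$ is countable. It remains to find infinitely many classes for $n\ge5$.

For a fibering $(Y,p)$, let $Y[L]$ be the covering that corresponds to $L\pi_1(Y)\subset\pi_1(Y)\cong\Z^n$, fibered by $p/L$. The set of $L$ for which $Y[L]$ is non-trivial is an invariant of the class of $(Y,p)$.

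Fix an odd $N$, and put $\Gamma'=N^{-1}\Gamma$ and $X'=\R^q/\Gamma'$. An ambient isotopy of $X$ moves $K$ to a barbell $K'$ that projects injectively to $X'$. To see this, first shrink $S_2$ along $C_2$ into a tiny ball. If $q=4$, also shrink $S_1$ along $C_1$, which is disjoint from $C_2$ in $X$, and place the two balls so that they are disjoint in $X'$. All remaining double points of $S_1\cup\gamma\cup S_2$ in $X'$ are removed by general position. Finally shrink $K$ toward this spine.

Let $f'$ be the $\Gamma'$-equivariant diffeomorphism of $\R^q$ defined by the transported $\beta$ on $K'$. Let $Y_N$ be the mapping torus of $f'$ on $X'$. By (B3), $Y_N$ is diffeomorphic to $T^n$. The monodromy of $Y_N[L]$ is $f'^L$ acting on $\R^q/L\Gamma'$.

On $X=\R^q/N\Gamma'$, the mapping $f'$ is a product of $N^q$ diffeomorphisms, each isotopic to $f$. So $f'^N$ is isotopic to the odd power $f^{N^{q+1}}$, and $Y_N[N]$ is non-trivial by Proposition~\ref{nontriv}.

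For all large $L$, the support of the isotopy in (B2) for $K'$ embeds in $\R^q/L\Gamma'$. There $f'$ is a product of $L^q$ diffeomorphisms isotopic to the identity, so $Y_N[L]$ is trivial. Thus the largest $L$ for which $Y_N[L]$ is non-trivial exists and is at least $N$. It follows that the $Y_N$ represent infinitely many classes. \qed

We remark that for $n\ge6$ the $s$-cobordism theorem gives $F\cong T^{n-1}$. By Lemma~\ref{pseudo}, $\F_n$ is then the set of mapping classes of $T^{n-1}$ that are pseudo-isotopic to the identity, up to orientation-preserving conjugacy. For $n\ge7$ these mapping classes are computed in \cite{H,HS}. We do not list the elements of $\F_5$ or $\F_6$.

\subsection{Proof of Theorem \ref{sharp}}
By section 3, the non-critical tori of the form \eqref{gong} realize exactly the quadruples with $m=1$ and trivial $\tau$. The first assertion therefore follows from Theorem~\ref{main}, and (b) follows from Theorem~\ref{fib}.

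Along a path as in (a), the phase is a $C^1$-continuous family of submersions. So $m$ and $\tau$ are constant, by Lemma~\ref{stab}. Non-criticality is a $C^2$-open condition, and the Cauchy inequalities give $\|\varphi-\Id\|_{C^2(T^n)}\le Cr^{-2}\|\varphi-\Id\|_r$. This proves the positive statements in (a).

To see that the exponent is optimal, take $N\ge3$, $r=1/N$, and the embedding
\[
\varphi_j(z)=z_j+\frac{2z_j^{N+1}}{N(N+1)},\qquad 1\le j\le n .
\]
Then $\|\varphi-\Id\|_r\le2e^2r^2$. Up to a constant, the phase is $\sum_j\mu_0(\theta_j)$, where
\[
\mu_0(s)=s+\arg\big(1+2e^{iNs}/N\big).
\]
The derivative $\mu_0'$ is positive where $e^{iNs}=1$ and negative where $e^{iNs}=-1$. So the critical set of the phase is finite and non-empty. For any torus \eqref{gong}, the critical set is a union of hypersurfaces. Hence $\varphi(T^n)$ has no such normal form, and letting $N\to\infty$ excludes every exponent less than $2$.

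For (c), take $(m,\rho,k)=(1,1,0)$ and $g(s)=-ie^{is}$. Then $\varphi_0$ is a parametrization of the standard torus. By \eqref{approx}, every $\tau\in\F_n$ is realized arbitrarily $C^{1,\alpha}$-close to it. The relation \eqref{rel} identifies $\tau$ only with $\bar\tau$, and $\F_n$ is infinite for $n\ge5$. \qed

\end{document}
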